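\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Classification of the micro-locally connected\\ homogeneous curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A continuum is micro-locally connected at a point $x$ if the component of $x$ in some open set is locally connected at $x$. We show that a homogeneous curve with this property is a circle, a solenoid, or a principal bundle over the Menger curve with profinite structure group. We also give complete invariants for these bundles. This solves the classification problem for homogeneous curves that are locally the product of a locally connected space and a zero-dimensional space, and it answers two questions of J.~T.~Rogers for that class.
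\end{abstract}

\section{Introduction}

A continuum $X$ is \textit{homogeneous} if its group of homeomorphisms acts transitively on it, and it is a \textit{curve} if it has dimension one. Anderson \cite{anderson1}, \cite{anderson2} proved that the circle and the Menger curve $\M$ are the only locally connected homogeneous curves. The homogeneous curves that are not locally connected have not been classified (see the survey \cite{rogers2}), except in the plane \cite{HO}.

The simplest way for a curve to fail to be locally connected is to be, locally, the product of a locally connected space and a Cantor set. Anderson's theorem suggests two cases: (a) the first factor is an arc, and (b) the first factor is $\M$. Case (a) goes back to a problem of Bing \cite{bing2}. By results of Hagopian \cite{hagopian} and of Aarts, Hagopian and Oversteegen \cite{AHO}, its only homogeneous members are the solenoids. Clark and Hurder \cite{CH} extended this to laminations by smooth manifolds of any dimension: the homogeneous ones are inverse limits of regular coverings of a closed manifold. Their proof uses a Riemannian structure on the leaves. As far as we know, the corresponding problem in case (b) has remained open, and the purpose of this article is to solve it.

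The first example in case (b) is due to Case \cite{case}. Rogers \cite{rogers1} described it as a bundle over $\M$, and Minc and Rogers \cite{MR} found further examples. Rogers asked whether every aposyndetic homogeneous curve that is not locally connected is a Cantor set bundle over $\M$, and whether it is an inverse limit of Menger curves and covering maps (see \cite{rogers2}). The arcwise connected curve of Prajs \cite{prajs} is not such a bundle, so some local hypothesis is needed. We prove that the bundles are characterized by a condition at a single point, the micro-local connectedness considered by Prajs and Whittington \cite{PW}. Under this condition both questions have a positive answer, and the bundle can be taken principal and the coverings regular (see Theorem \ref{main} and Corollary \ref{rogers}). We do not decide the second question for curves that fail the condition.

To each of these bundles corresponds a profinite group with a finitely generated dense subgroup. We show that every such pair occurs, and that two of the curves are homeomorphic if and only if their pairs have isomorphic open subpairs (see Example \ref{example} and Theorem \ref{invariants}).

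\section{Preliminaries}

A \textit{compactum} is a compact metric space, a \textit{continuum} is a nonempty connected compactum, and a \textit{Peano continuum} is a locally connected continuum. Maps are continuous. A map is \textit{monotone} if it is onto and its fibers are connected. The interior and the frontier of $A$ are denoted by $\Int A$ and $\Fr A$. We count the circle among the solenoids. Profinite groups are metrizable and may be finite.

Let $(X,d)$ be a continuum. Its homeomorphisms form a Polish group $H(X)$, and we write $\|g\|=\max_{x\in X}d(g(x),x)$ for $g\in H(X)$. We put
$$\rho(x,y)=\inf\{\diam C: C\subseteq X\text{ is a continuum and }x,y\in C\}.$$
Then $\rho$ satisfies the triangle inequality, and $\rho(g(x),g(y))\leq\rho(x,y)+2\|g\|$.

\begin{definition}
A continuum $X$ is \textit{micro-locally connected at $x$} if there is an open set $U\ni x$ such that the component of $U$ containing $x$ is locally connected at $x$.
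\end{definition}

A \textit{chart} of $X$ is an open subset identified with a product $W\times E$, where $W$ is locally connected and $E$ is a zero-dimensional compactum. The sets $W\times\{z\}$ are its \textit{plaques}. Every connected subset of a chart lies in one plaque. Hence, near a point common to two charts, the change of coordinates has the form
\begin{equation}\label{transition}
(y,z)\mapsto (f_z(y),\theta(z)),
\end{equation}
where $\theta$ and the $f_z$ are homeomorphisms between open sets. The same is true of the expression in charts of a homeomorphism.

\begin{theorem}\label{tools}
\begin{enumerate}
\item[(a)] (Effros \cite{effros}) Let $X$ be a homogeneous continuum. For each $\epsilon>0$ there is $\delta>0$ such that, if $d(x,y)<\delta$, then $g(x)=y$ for some $g\in H(X)$ with $\|g\|<\epsilon$. In particular, each evaluation map $g\mapsto g(x)$ is open.
\item[(b)] (Michael \cite{michael}) An open map from a Polish space onto a zero-dimensional compactum has a continuous section.
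\end{enumerate}
\end{theorem}

A point $p$ of a locally connected space is a \textit{local separating point} if $U\setminus\{p\}$ is disconnected for some connected open set $U$. A closed subset $A$ of a locally connected curve is a \textit{$Z$-set} if $U\setminus A$ is nonempty and connected for every nonempty connected open set $U$. Equivalently, every path can be approximated by paths missing $A$. This is a local property, and it passes to closed subsets and to finite unions.

\begin{theorem}\label{menger}
\begin{enumerate}
\item[(a)] (\cite{anderson1}, \cite{anderson2}) A locally connected curve is homeomorphic to $\M$ if and only if it has no local separating point and no nonempty open subset of it embeds in the plane. If $U\subseteq\M$ is open and $x\in U$, then $x$ can be moved to every sufficiently close point by a homeomorphism of $\M$ supported in $U$.
\item[(b)] (\cite{MOT}, \cite[Chapters 2 and 3]{bestvina}) Some Cantor set in $\M$ is a $Z$-set. Every homeomorphism between two $Z$-sets of $\M$ extends to $\M$. For each $\epsilon>0$ there is $\delta>0$ such that, if the given homeomorphism moves points less than $\delta$, then the extension can be chosen to move points less than $\epsilon$.
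\item[(c)] (\cite{wilson}, \cite[Theorem 4.3.1]{bestvina}) Every Peano continuum is a monotone image of $\M$. Every monotone map between two copies of $\M$ is a uniform limit of homeomorphisms.
\end{enumerate}
\end{theorem}

The conditions in (a) are local, so a continuum locally homeomorphic to $\M$ is a copy of $\M$. So is any continuum obtained from finitely many disjoint copies of $\M$ by identifying finitely many disjoint Cantor sets in pairs. Here the only condition that is not obvious is that an identified point does not separate locally. Its punctured connected neighborhoods on the two sides are connected, and they meet because a Cantor set has no isolated points.

Let $K$ be a profinite group. We say that a continuum $X$ is a \textit{principal $K$-bundle over $\M$} if $K$ acts freely on $X$, the space $X/K$ is homeomorphic to $\M$, and the orbit map has local sections. Then $X$ is covered by invariant charts $W\times K$. If $L$ is an arc component of $X$ and $\Gamma=\{k\in K:kL=L\}$, we call $(K,\Gamma)$ a \textit{holonomy pair} of the bundle.

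\begin{lemma}\label{gluing}
Let $N$ be a finite disjoint union of copies of $\M$, and let $C_1,C_1',\dots,C_r,C_r'$ be disjoint Cantor sets in $N$. Let $\iota_j\colon C_j\to C_j'$ be homeomorphisms and let $\gamma_j\in K$. Let $X$ be obtained from $N\times K$ by identifying $(c,k)$ with $(\iota_j(c),k\gamma_j)$, for all $j$, $c\in C_j$ and $k\in K$. If $X$ is connected, then it is a principal $K$-bundle over $\M$.
\end{lemma}

\begin{proof}
Left translation on $K$ induces a free action on $X$, and $X/K$ is a copy of $\M$ by the preceding remark. Away from the Cantor sets, $N\times\{1\}$ gives a section. If $W\supseteq C_j$ and $W'\supseteq C_j'$ are disjoint open sets missing the other Cantor sets, then $(W\times\{1\})\cup(W'\times\{\gamma_j\})$ gives a section near the image of $C_j$.
\end{proof}

\begin{example}\label{example}
If $\Gamma$ is a finitely generated dense subgroup of a profinite group $K$, then $(K,\Gamma)$ is a holonomy pair of a principal $K$-bundle over $\M$.
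\end{example}

In Lemma \ref{gluing}, take $N=\M$ and generators $\gamma_1,\dots,\gamma_r$ of $\Gamma$. The image of $\M\times\Gamma$ is arcwise connected and dense, so $X$ is connected. Since paths locally stay in plaques, this image is an arc component. Its stabilizer is $\Gamma$.

\section{Main results}

In this section we first obtain charts for a micro-locally connected homogeneous curve. We then cut the curve into Menger curves, and prove in Theorem \ref{main} that a profinite group permutes the pieces. The invariants are treated at the end.

\begin{proposition}\label{uniform}
Let $X$ be a homogeneous continuum that is micro-locally connected at some point. Then there is $\eta>0$ such that for each $\epsilon>0$ there is $\delta>0$ for which
$$d(x,y)<\delta\ \text{ and }\ \rho(x,y)<\eta\quad\text{imply}\quad\rho(x,y)<\epsilon.$$
\end{proposition}

\begin{proof}
Call $r>0$ \textit{good for $x$} if $\rho(x,y_n)\to0$ whenever $y_n\to x$ and $\rho(x,y_n)<r$ for all $n$. By homogeneity, $X$ is micro-locally connected at every point $x$. Any $r$ such that the $r$-ball about $x$ lies in the corresponding set $U$ is good for $x$. If $r$ is good for $x$ and $\|g\|<r/4$, then $r/2$ is good for $g(x)$. By the theorem of Effros and compactness, some number $2\eta$ is good for all points.

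Suppose that the conclusion fails for this $\eta$. Then there are $\epsilon>0$ and sequences $x_n\to x$, $y_n\to x$ with $\epsilon\leq\rho(x_n,y_n)<\eta$. Choose $g_n\in H(X)$ with $g_n(x_n)=x$ and $\|g_n\|\to0$. Then $g_n(y_n)\to x$, and $\rho(x,g_n(y_n))<2\eta$ for large $n$. Hence $\rho(x_n,y_n)\leq\rho(x,g_n(y_n))+2\|g_n\|\to0$, a contradiction.
\end{proof}

The next result holds in every dimension.

\begin{proposition}\label{charts}
A homogeneous continuum that is micro-locally connected at some point is covered by charts.
\end{proposition}

\begin{proof}
Let $\eta$ be as in Proposition \ref{uniform}, and let $\delta\leq\eta/8$ correspond to $\epsilon=\eta/8$. Fix $x\in X$. Let $U$ be the open ball of radius $\delta/2$ about $x$, and let $B$ be the closed ball of radius $\eta/4$ about $x$. Let $q$ be the quotient map of $B$ onto its space of components, which is a zero-dimensional compactum. For $y,y'\in U$,
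\begin{equation}\label{same}
q(y)=q(y')\iff\rho(y,y')<\eta\iff\rho(y,y')<\eta/8.
\end{equation}

The map $q|_U\colon U\to q(U)$ is open. Indeed, let $y,y_n\in U$ and $q(y_n)\to q(y)$. After passing to a subsequence, $y_n\to y'\in B$ with $q(y')=q(y)$, so $\rho(y,y')\leq\eta/2$. Choose $g_n$ with $g_n(y')=y_n$ and $\|g_n\|\to0$. Then $g_n(y)\to y$, and $q(g_n(y))=q(y_n)$ for large $n$ by \eqref{same}.

Therefore $q(U)$ is locally compact, and $g\mapsto q(g(x))$ is an open map from $\{g\in H(X):\|g\|<\delta/4\}$ into $q(U)$. Let $E$ be a compact open neighborhood of $q(x)$ in its image. By Theorem \ref{tools}(b), there is a map $z\mapsto g_z$ on $E$ with $\|g_z\|<\delta/4$ and $q(g_z(x))=z$. Put
\begin{align*}
W&=\{y\in U:q(y)=q(x)\text{ and }d(y,x)<\delta/4\},\\
O&=\{w\in U:q(w)\in E\text{ and }d(g_{q(w)}^{-1}(w),x)<\delta/4\}.
\end{align*}
The set $O$ is an open neighborhood of $x$. By \eqref{same}, the formulas $(y,z)\mapsto g_z(y)$ and $w\mapsto(g_{q(w)}^{-1}(w),q(w))$ define mutually inverse maps between $W\times E$ and $O$. Finally, let $y\in W$. By Proposition \ref{uniform}, the points of $W$ near $y$ are joined to $y$ by small continua, and these lie in $W$. Thus $W$ is connected im kleinen at each point, and so it is locally connected.
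\end{proof}

We need a local form of Anderson's theorem. The argument is the classical one of Mazurkiewicz \cite{mazurkiewicz} and Anderson \cite{anderson2}.

\begin{lemma}\label{model}
Let $X$ be a homogeneous curve covered by charts. Then either all plaques are locally homeomorphic to $\R$, or all plaques are locally homeomorphic to $\M$.
\end{lemma}

\begin{proof}
By \eqref{transition}, any two points of plaques have homeomorphic pointed neighborhoods in their plaques. So it is enough to study one plaque $W$, which is locally compact, locally connected and one-dimensional, near one point.

Suppose that $W$ has a local separating point. Then all its points are local separating points. All but countably many local separating points of a continuum have order two \cite[Chapter III]{whyburn1}, so some point of $W$ has order two, and hence all do. Then $W$ contains no simple triod, and it is locally homeomorphic to $\R$.

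Suppose now that $W$ has no local separating point. By Bing's brick partition theorem \cite{bing1}, each point has arbitrarily small connected open neighborhoods $G$ that are uniformly locally connected and have compact closure. Then $\overline G$ is a Peano continuum in which $\overline G\setminus G$ is a $Z$-set, so $\overline G$ has no local separating point. If no nonempty open subset of $W$ is planar, then $\overline G$ is a copy of $\M$ and we are done.

Otherwise we may take $\overline G$ planar, and then it is a Sierpi\'nski carpet \cite{whyburn2}. The set $G$ contains a point $a$ on a side of a removed square, and a point $b$ in the closure of no complementary domain. The point $a$ is an inner point of arbitrarily small arcs that are $Z$-sets. On the other hand, if $b$ is an inner point of an arc, then the carpet accumulates at $b$ from both sides of the arc, so the arc is not a $Z$-set. Thus $a$ and $b$ do not have homeomorphic pointed neighborhoods, a contradiction.
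\end{proof}

The following consequence of Theorem \ref{menger}(c) will be our source of homeomorphisms.

\begin{lemma}\label{correspondence}
Let $R$ be a Peano continuum, and let $p\colon R\to Y$ and $p'\colon R\to Y'$ be monotone maps onto copies of $\M$. For each $\epsilon>0$, there are a homeomorphism $h\colon Y\to Y'$ and a map $s\colon Y\to R$ such that $ps$ is $\epsilon$-close to $\id_Y$ and $p's$ is $\epsilon$-close to $h$.

In particular, suppose that $Y$ and $Y'$ are covered by Peano continua $A_1,\dots,A_m$ and $B_1,\dots,B_m$, respectively, and that $A_i\cap A_j\neq\emptyset$ if and only if $B_i\cap B_j\neq\emptyset$. Then every neighborhood of $\bigcup_iA_i\times B_i$ contains the graph of a homeomorphism $Y\to Y'$.
\end{lemma}

\begin{proof}
Let $r\colon\M\to R$ be monotone. Choose homeomorphisms $u$ and $u'$ that are $\epsilon$-close to the monotone maps $pr$ and $p'r$. Put $h=u'u^{-1}$ and $s=ru^{-1}$.

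For the second statement, let $R=\bigcup_iA_i\times B_i$, which is a locally connected compactum. Its fiber over $y\in Y$ is the union of the pairwise intersecting continua $B_i$ with $y\in A_i$. Thus the first projection is monotone, and by symmetry so is the second. In particular $R$ is connected, and the first statement applies.
\end{proof}

A \textit{partition} of $\M$ will mean a finite cover by copies of $\M$, called \textit{bricks}, such that no three bricks have a common point, and two bricks that meet do so in a Cantor set that is a $Z$-set in both. Partitions of arbitrarily small mesh exist (compare \cite{anderson1}, \cite{MOT}). To see this, cover $\M$ by small Peano continua $A_i$, and glue copies $B_i$ of $\M$ along disjoint Cantor $Z$-sets so that $B_i$ meets $B_j$ exactly when $A_i$ meets $A_j$. The result is a copy of $\M$. By Lemma \ref{correspondence}, it has a homeomorphism onto $\M$ that takes each $B_i$ into a small neighborhood of $\bigcup\{A_j:A_j\cap A_i\neq\emptyset\}$.

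In the next lemma, we pass from small homeomorphisms between fibers to a product structure by the method of Dyer and Hamstrom \cite{DH}.

\begin{lemma}\label{families}
Let $E$ be a zero-dimensional compactum.
\begin{enumerate}
\item[(a)] Let $Y$ be a compactum and let $q\colon Y\to E$ be a map. Suppose that each point of $Y$ has an open neighborhood on which $q$ is equivalent to a projection $W\times E'\to E'$, with $W$ open in $\M$ and $E'$ open in $E$. Then $Y$ is homeomorphic to $\M\times V$, for some zero-dimensional compactum $V$.
\item[(b)] Let $C\subseteq\M$ be a $Z$-set, and let $j_z\colon C\to\M$, $z\in E$, be a continuous family of embeddings onto $Z$-sets. Then there is a continuous family of homeomorphisms $J_z\in H(\M)$ with $J_z|_C=j_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $q$ is open, so we may assume that it is onto. Each fiber $Y_z=q^{-1}(z)$ is a finite disjoint union of copies of $\M$, and $Y_z$ depends continuously on $z$ in the Hausdorff metric. By compactness, for each $\sigma>0$ there is $\delta\in(0,\sigma)$ such that two points of one fiber at distance less than $\delta$ are joined in that fiber by a path of diameter less than $\sigma/2$.

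Fix $z\in E$ and $\epsilon>0$. Cover $Y_z$ by Peano continua $A_1,\dots,A_m$ of diameter less than $\epsilon$. Choose $\sigma<\epsilon$ so that any two of them that are disjoint are more than $2\sigma$ apart, and take $\delta$ as above. Let $Y_w$ be at Hausdorff distance less than $\delta/4$ from $Y_z$, and put
$$D_i=\{y\in Y_w:d(y,A_i)\leq\delta/4\}.$$
These sets cover $Y_w$, and $D_i$ meets $D_j$ whenever $A_i$ meets $A_j$. Since $A_i$ is connected, any two points of $D_i$ are joined by a finite sequence in $D_i$ with steps shorter than $\delta$. Cover $D_i$ by finitely many small Peano continua of $Y_w$, and join them by paths along such sequences. We obtain a Peano continuum $B_i$, with $D_i\subseteq B_i\subseteq Y_w$, inside the $\sigma$-neighborhood of $A_i$. Then $B_i$ meets $B_j$ if and only if $A_i$ meets $A_j$. Applying Lemma \ref{correspondence} to each component, we get a homeomorphism $Y_z\to Y_w$ that moves points less than $3\epsilon$.

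In particular, after splitting $E$ into finitely many clopen sets, we may assume that all fibers are homeomorphic to one space $N$. The pairs $(z,h)$, where $h\colon N\to Y_z$ is a homeomorphism, form a $G_\delta$ subset of $E\times C(N,Y)$. By the previous paragraph, its projection onto $E$ is open. A continuous section gives a homeomorphism $N\times E\to Y$.

(b) The set $\{(z,J):J|_C=j_z\}$ is closed in $E\times H(\M)$. Its projection to $E$ is onto and open by Theorem \ref{menger}(b), so it has a continuous section.
\end{proof}

\begin{proposition}\label{tiling}
Let $X$ be a compactum covered by charts whose plaques are locally homeomorphic to $\M$, and let $\epsilon>0$. There are a zero-dimensional compactum $V$, an onto map $\pi\colon\M\times V\to X$, and finitely many disjoint closed sets $F_e\subseteq X$ with the following properties.
\begin{enumerate}
\item[(i)] For each $v\in V$, the map $\pi$ embeds $\M\times\{v\}$ onto a set $T_v$ of diameter less than $\epsilon$. We call $T_v$ a \emph{tile}.
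\item[(ii)] The points of $F=\bigcup_eF_e$ lie in exactly two tiles, and the other points lie in exactly one. Each $F\cap T_v$ is a $Z$-set in $T_v$.
\item[(iii)] Each $F_e$ is a product $C_e\times E_e$, where $C_e$ is a Cantor set. There are homeomorphisms $\alpha_e,\beta_e$ of $E_e$ onto disjoint clopen subsets of $V$ such that $C_e\times\{z\}\subseteq T_{\alpha_e(z)}\cap T_{\beta_e(z)}$ for all $z\in E_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
By a \textit{box} we mean a subset $D\times E$ of a chart $W\times E$ of diameter less than $\epsilon$, where $W$ is an open subset of $\M$ and $D\subseteq W$ is a union of bricks of some partition of $\M$. Its frontier is $(\Fr D)\times E$, which is zero-dimensional or empty.

We first find finitely many boxes whose interiors cover $X$ and whose frontiers are pairwise disjoint. Cover $X$ by finitely many compact sets of the form $A\times E$, each in a chart $W\times E$ as above, and treat them one at a time. Let $S$ be the union of the frontiers of the boxes already chosen. For $z\in E$, the set $S_z=\{y\in W:(y,z)\in S\}$ is closed in $W$ and has dimension at most zero. Hence there is an open set $G$ with $A\subseteq G\subseteq\overline G\subseteq W$ and $S_z\cap\Fr G=\emptyset$. Let $D$ be the union of the bricks of a fine partition that meet $\overline G$. Then $A\subseteq\Int D$, and $\Fr D$ is close to $\Fr G$, so it misses $S_z$. Thus $(\Fr D)\times E'$ misses $S$ for some clopen neighborhood $E'$ of $z$. Splitting $E$ into finitely many such sets, we get disjoint new boxes whose interiors cover $A\times E$.

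List the boxes as $N_1,\dots,N_m$, and put $X_i=N_i\setminus\bigcup_{j<i}\Int N_j$. Let $x\in X$, and let $l$ be least with $x\in\Int N_l$. There are two possibilities.

(1) The point $x$ is in no $\Fr N_j$ with $j<l$. Then $x\in\Int X_l$, and $x$ is in no other $X_i$.

(2) We have $x\in\Fr N_j$ for exactly one $j<l$. Then $x$ is in $X_j$ and $X_l$ only. In the chart of $N_j$, these two sets coincide near $x$ with $B\times E$ and $B'\times E$, where $B$ and $B'$ are bricks that meet.

In both cases, \eqref{transition} shows that the map from $X_i$ to the second factor of $N_i$ satisfies the hypothesis of Lemma \ref{families}(a). So the disjoint union of the $X_i$ is a product $\M\times V$. Let $\pi$ be its natural map onto $X$. The tiles are the components of the sets $X_i$, and (i) holds.

Let $F$ be the set of points of type (2). It is the union of the sets $X_j\cap X_l$, so it is compact. Near each of its points, $F$ coincides with $(B\cap B')\times E$, where $B\cap B'$ is a Cantor $Z$-set in both bricks. This gives (ii). Moreover, \eqref{transition} applied to $X_j$ and to $X_l$ shows that the two tiles containing a nearby point $(y,z)\in F$ depend only on $z$, through local homeomorphisms into $V$. Splitting $F$ into finitely many small clopen products gives (iii).
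\end{proof}

We now prove the main theorem. The theorem of Effros is used to control the transverse structure, as in \cite{AHO}, \cite{FO} and \cite{CH}.

\begin{theorem}\label{main}
For a curve $X$, the following are equivalent.
\begin{enumerate}
\item[(1)] $X$ is homogeneous and micro-locally connected at some point.
\item[(2)] $X$ is homogeneous and covered by charts.
\item[(3)] $X$ is a solenoid, or a principal $K$-bundle over $\M$ for some profinite group $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and the converse is Proposition \ref{charts}.

Assume (3). Then $X$ is covered by charts. Solenoids are topological groups, so they are homogeneous. For a bundle we argue as in \cite{rogers1}. A homeomorphism of $\M$ with compact support in a trivializing open set lifts to $X$. These lifts and the action of $K$ show, by Theorem \ref{menger}(a), that the orbits of $H(X)$ are open. Since $X$ is connected, (2) follows.

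Now assume (1) and (2). If the plaques are locally homeomorphic to $\R$, then $X$ is a solenoid by \cite{AHO}. By Lemma \ref{model}, we may therefore suppose that they are locally homeomorphic to $\M$. Let $\eta$ be as in Proposition \ref{uniform}, and apply Proposition \ref{tiling} with $\epsilon=\eta/5$. Each $\tau_e=\beta_e\alpha_e^{-1}$ is a homeomorphism between clopen subsets of $V$. Two different tiles $T_v$ and $T_w$ meet if and only if $w=\tau_e^{\pm1}(v)$ for some $e$.

Let $K$ be the group of all homeomorphisms $k$ of $V$ such that $k(\dom\tau_e)=\dom\tau_e$ and $k\tau_e=\tau_ek$ for each $e$. We give $K$ the topology of uniform convergence.

\begin{claim}\label{claim1}
For every neighborhood $\mathcal U$ of the identity in $K$ and every $v\in V$, the set $\mathcal Uv$ is a neighborhood of $v$.
\end{claim}

For $y\in X\setminus F$, let $t(y)\in V$ be the index of the tile containing $y$. The map $t\colon X\setminus F\to V$ is open and onto, so it has a continuous section $v\mapsto x_v$. The points $x_v$ are bounded away from $F$, and $t$ is constant on each continuum that misses $F$. Hence, by Proposition \ref{uniform}, there is $\delta>0$ such that
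\begin{equation}\label{tile}
d(y,x_v)<\delta,\quad d(y',x_v)<\delta\quad\text{and}\quad\rho(y,y')<\eta\qquad\text{imply}\qquad t(y)=t(y').
\end{equation}

For $g\in H(X)$ with $\|g\|$ small, define a map $\bar g\colon V\to V$ by $\bar g(v)=t(g(x_v))$. Then $\bar g$ tends uniformly to the identity as $\|g\|\to0$. We check that $\bar g\in K$ when $\|g\|$ is small enough. Let $v\in V$ and $w=\bar g(v)$. The estimates that follow are uniform in $v$.

The continuum $g^{-1}(T_w)$ has diameter less than $\eta$. It contains $x_v$ and $g^{-1}(x_w)$, which are close to each other. By \eqref{tile}, $\overline{g^{-1}}(w)=v$. By symmetry, $\bar g$ is a homeomorphism with inverse $\overline{g^{-1}}$. Being close to the identity, it preserves the clopen sets $\dom\tau_e$.

Let $v\in\dom\tau_e$ and $v'=\tau_e(v)$. The set
$$g(T_{v'}\cup T_v)\cup T_w\cup T_{\tau_e(w)}$$
is a continuum of diameter less than $4\eta/5+2\|g\|<\eta$. It contains $g(x_{v'})$ and $x_{\tau_e(w)}$, which are both close to $x_{v'}$. By \eqref{tile}, $\bar g(\tau_e(v))=\tau_e(\bar g(v))$. Thus $\bar g\in K$.

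Finally, if $u\in V$ is close to $v$, the theorem of Effros gives $g$ with $\|g\|$ small and $g(x_v)=x_u$. Then $\bar g\in\mathcal U$ and $\bar g(v)=u$. This proves Claim \ref{claim1}.

\begin{claim}\label{claim2}
The group $K$ is profinite, and it acts freely on $V$ with finitely many orbits, each of them clopen.
\end{claim}

By Claim \ref{claim1}, the orbits of any open subgroup of $K$ are open, so they form a finite clopen partition of $V$. Fix $v\in V$, and let $\Omega$ be the set of points obtained from $v$ by applying the maps $\tau_e^{\pm1}$ finitely many times. We show that $\Omega$ is dense.

Let $P\subseteq V$ be clopen and nonempty. The subgroup $K_P=\{k\in K:kP=P\}$ is open, so $K_P\Omega$ is clopen. This set is invariant under the maps $\tau_e^{\pm1}$, because they commute with $K_P$. Hence the tiles with index in $K_P\Omega$ and the remaining tiles form two disjoint closed sets that cover $X$. Since $X$ is connected, $K_P\Omega=V$. Therefore $\Omega$ meets $P$.

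An element of $K$ that fixes $v$ fixes $\Omega$ pointwise, so it is the identity. Thus the action is free. The continuous bijection $k\mapsto kv$ of $K$ onto the compactum $Kv$ is open by Claim \ref{claim1}. So $K$ is compact, metrizable and zero-dimensional, which proves Claim \ref{claim2}.

\bigskip

It remains to lift the action from $V$ to $X$. Let $K$ act on $E_e$ so that $\alpha_e$ is equivariant. Then $\beta_e=\tau_e\alpha_e$ is also equivariant. Let $K$ act on $F_e=C_e\times E_e$ through the second factor. The set $\widetilde F=\pi^{-1}(F)$ consists of two disjoint copies of each $F_e$. So $K$ acts on $\widetilde F$, and this action covers the action on $V$.

Choose representatives $v_1,\dots,v_n$ of the orbits in $V$, and put $A_i=\{y\in\M:(y,v_i)\in\widetilde F\}$. For $k\in K$, define $j^i_k\colon A_i\to\M$ by
$$k\cdot(y,v_i)=(j^i_k(y),kv_i).$$
This is a continuous family of embeddings onto $Z$-sets. By Lemma \ref{families}(b), it extends to a continuous family $J^i_k\in H(\M)$. Let $N=\M\times\{1,\dots,n\}$. Then
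$$N\times K\to\M\times V,\qquad (y,i,k)\mapsto(J^i_k(y),kv_i),$$
is a homeomorphism, and it carries left translation to the given action on $\widetilde F$.

The space $X$ is obtained from $N\times K$ by identifying the two copies of each $F_e$. Now $F_e$ is a finite disjoint union of sets $C_e\times Kz$. Each of the two copies of $C_e\times\{z\}$ lies in one tile, so they have the forms $C\times\{k_1\}$ and $C'\times\{k_2\}$, for Cantor sets $C,C'\subseteq N$. By equivariance, the two copies of $C_e\times Kz$ are $C\times K$ and $C'\times K$. They are identified by a rule $(c,k)\sim(\iota(c),kk_1^{-1}k_2)$, with $\iota\colon C\to C'$ a homeomorphism. All the Cantor sets that arise in this way are disjoint. By Lemma \ref{gluing}, $X$ is a principal $K$-bundle over $\M$.
\end{proof}

Recall that a continuum is \textit{aposyndetic} if, for any two different points $x$ and $y$, some subcontinuum contains $x$ in its interior and misses $y$. The next corollary answers the two questions of Rogers for micro-locally connected curves.

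\begin{corollary}\label{rogers}
Let $X$ be an aposyndetic homogeneous curve that is not locally connected. Then $X$ is a locally trivial Cantor set bundle over $\M$ if and only if $X$ is micro-locally connected at some point. In that case, $X$ is the inverse limit of a sequence of Menger curves, each of which is a finite regular covering of all the preceding ones.
\end{corollary}

\begin{proof}
A locally trivial Cantor set bundle over $\M$ is covered by charts, so it is micro-locally connected. Conversely, suppose that $X$ is micro-locally connected at some point. The circle is the only aposyndetic solenoid, so $X$ is a principal $K$-bundle over $\M$ by Theorem \ref{main}. Since $X$ is not locally connected, $K$ is infinite, and hence it is a Cantor set.

Let $K=K_0\supseteq K_1\supseteq\cdots$ be open normal subgroups with trivial intersection. Then $X=\varprojlim X/K_n$, and the maps $X/K_n\to X/K_m$, $m\leq n$, are finite regular coverings. Each $X/K_n$ is a continuum locally homeomorphic to $\M$, so it is a copy of $\M$.
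\end{proof}

Proposition \ref{tiling} depends on the fact that, in dimension one, the frontiers of the boxes can be made disjoint. So our proof does not answer the following.

\begin{question}
Let $X$ be a homogeneous continuum whose plaques are locally homeomorphic to the $n$-dimensional Menger compactum, with $n\geq2$. Is $X$ a principal bundle with profinite group over a Menger manifold?
\end{question}

To finish the classification, we decide when two bundles are homeomorphic. Let $X$ be a principal $K$-bundle over $\M$, with an arc component $L$ and holonomy pair $(K,\Gamma)$. The open subsets of plaques generate a finer topology on $X$. For this topology, $X\to\M$ is a covering map and $L$ is a component. From now on $L$ carries this topology. Then $L\to\M$ is a regular covering with the discrete group $\Gamma$.

Lifting a finite cover of $\M$ by small Peano continua and adding arcs, we find a Peano continuum $D\subseteq L$ with $\Gamma D=L$. The set
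$$S(D)=\{\gamma\in\Gamma:\gamma D\cap D\neq\emptyset\}$$
is finite and symmetric, and it generates $\Gamma$ because $L$ is connected. If $H$ is an open subgroup of $K$ that contains $\Gamma$, then $HL$ is clopen in $X$, so $H=K$. Thus $\Gamma$ is finitely generated and dense, and Example \ref{example} lists all holonomy pairs. The cocycle argument in the second half of the next proof is the one used for equicontinuous actions in \cite{CM}.

\begin{theorem}\label{invariants}
Let $X$ and $X'$ be principal bundles over $\M$ with holonomy pairs $(K,\Gamma)$ and $(K',\Gamma')$. Then $X$ and $X'$ are homeomorphic if and only if there are open subgroups $K_0\subseteq K$ and $K_0'\subseteq K'$ and an isomorphism of topological groups $\theta\colon K_0\to K_0'$ such that $\theta(\Gamma\cap K_0)=\Gamma'\cap K_0'$.
\end{theorem}

\begin{proof}
Let $L$ and $L'$ be the arc components that define the pairs.

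Suppose first that $\theta$ exists. The continuum $X/K_0$ is a finite covering of $\M$, so it is a copy of $\M$. Hence $X$ is also a principal $K_0$-bundle over $\M$, with holonomy pair $(K_0,\Gamma\cap K_0)$. The same applies to $X'$, so we may assume that $(K,\Gamma)=(K',\Gamma')$. The map $(k,y)\mapsto ky$ is a local homeomorphism of $K\times L$ onto $X$. It identifies $X$ with the quotient of $K\times L$ by the action $\gamma(k,y)=(k\gamma^{-1},\gamma y)$. It is therefore enough to find a $\Gamma$-equivariant homeomorphism $L\to L'$.

Choose Peano continua $D\subseteq L$ and $D'\subseteq L'$ with $\Gamma D=L$ and $\Gamma D'=L'$. Enlarging $D'$, we may assume that $S(D)\subseteq S(D')$. Choose $n\geq1$ so that $\Sigma=S(D)^n$ contains $S(D')$, and put
$$\widetilde R=\bigcup\{\gamma D\times\gamma'D':\gamma^{-1}\gamma'\in\Sigma\}\subseteq L\times L'.$$
The quotient $R$ of $\widetilde R$ by the diagonal action of $\Gamma$ is a finite union of Peano continua. Let $p\colon R\to L/\Gamma$ and $p'\colon R\to L'/\Gamma$ be the projections.

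The fiber of $p$ over the class of $y$ is the union of the sets $\gamma\Sigma D'$ with $y\in\gamma D$. Each of these is connected, because $S(D)\subseteq S(D')$. Any two of them meet, because $S(D)\subseteq\Sigma$. Likewise, the fiber of $p'$ over the class of $y'$ is the union of the connected sets $\gamma'\Sigma D$ with $y'\in\gamma'D'$. Any two of these meet, because $S(D')\subseteq\Sigma$. So $p$ and $p'$ are monotone, and $R$ is a Peano continuum.

The $\Gamma$-covering $\widetilde R\to R$ is the pullback of $L$ by $p$, and also the pullback of $L'$ by $p'$. For a fixed $\Gamma$-covering of a Peano continuum, the pullbacks by two sufficiently close maps are isomorphic: one identifies the fibers by lifting short paths. Take $h$ and $s$ from Lemma \ref{correspondence}, with $\epsilon$ small enough for both $L$ and $L'$. Then
$$L\cong(ps)^*L\cong s^*\widetilde R\cong(p's)^*L'\cong h^*L'$$
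as $\Gamma$-coverings. Since $h$ is a homeomorphism, this gives the required map $L\to L'$.

Conversely, let $h\colon X\to X'$ be a homeomorphism. Composing it with an element of $K'$, we may assume that $h(L)=L'$. Fix $x\in L$, and let $W'$ be the plaque through $h(x)$ in an invariant chart with connected plaques. For $k$ in a small open subgroup $K_1$ of $K$, define $\theta(k)\in K'$ by $h(kx)\in\theta(k)W'$. By \eqref{transition}, we may take $K_1$ so small that $\theta$ is a homeomorphism onto an open set. Note that $\theta(1)=1$, and that $k\in\Gamma$ if and only if $\theta(k)\in\Gamma'$.

For $k\in K_1$ and $\gamma\in\Gamma\cap K_1$, put $c(k,\gamma)=\theta(k)^{-1}\theta(k\gamma)$. Let $\omega$ be a path in $L$ from $x$ to $\gamma x$. Then $\theta(k)^{-1}h(k\omega)$ is a path from $W'$ to $c(k,\gamma)W'$, and its projection to $\M$ depends continuously on $k$. By unique path lifting, $c(k,\gamma)$ is a locally constant function of $k$.

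The group $\Gamma\cap K_1$ has finite index in $\Gamma$, so it has a finite symmetric generating set. Choose an open normal subgroup $K_0$ of $K_1$ such that $c(\cdot,\gamma)$ is constant on the cosets of $K_0$ for each generator $\gamma$. The identity $c(k,\gamma_1\gamma_2)=c(k,\gamma_1)c(k\gamma_1,\gamma_2)$ shows that the same holds for every $\gamma\in\Gamma\cap K_1$. Hence, for $k\in K_0$ and $\gamma\in\Gamma\cap K_0$,
$$\theta(k\gamma)=\theta(k)c(1,\gamma)=\theta(k)\theta(\gamma).$$
Since $\Gamma\cap K_0$ is dense in $K_0$, the map $\theta$ is a homomorphism on $K_0$. Therefore it is an isomorphism onto the open subgroup $K_0'=\theta(K_0)$, and it takes $\Gamma\cap K_0$ onto $\Gamma'\cap K_0'$.
\end{proof}

\end{document}
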